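\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cat}{\hat{\mathcal{C}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[A direct computation of deformation rings]
{A direct computation of deformation rings which are not local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\W$ be a complete local commutative Noetherian ring of residue characteristic $p>0$.
Bleher, Chinburg and de Smit proved that for every $n\ge 1$, the ring $\W[[t]]/(p^nt,t^2)$ is the
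universal deformation ring of a representation of a finite group, and that it fails to be a local
complete intersection unless $p^n\W=\{0\}$. We give a short proof of this theorem. The universal
property is checked directly, for all $p$ and $\W$ at once, from one averaging formula and four
relations between $2\times 2$ matrices. No representability theorem, base change theorem,
cohomology or modular representation theory is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Suppose $\W$ is a complete local commutative Noetherian ring whose residue field $k$ has
characteristic $p>0$, and let $V$ be a finite dimensional representation over $k$ of a finite or
profinite group $\Gamma$. Following Mazur \cite{maz1}, one studies the lifts of $V$ to complete
local $\W$-algebras. When these are classified by a single ring, that ring is called the universal
deformation ring $R_\W(\Gamma,V)$; see \S\ref{s:def}. M. Flach asked the following (see \cite{flach}):

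\begin{question}
\label{q:flach}
Must a universal deformation ring be a local complete intersection?
\end{question}

The answer is negative in every characteristic, by the following theorem of Bleher, Chinburg and
de Smit \cite[Thm. 1.2]{bcd}. Our purpose is to give a simpler proof of it.

\begin{thm}
\label{thm:main}
Let $k$ and $\W$ be arbitrary as above, and let $n\ge 1$. Then some representation $V$ of a finite
group $\Gamma$ over $k$ has a universal deformation ring, with
$$R_\W(\Gamma,V)\cong \W[[t]]/(p^nt,t^2)$$
as $\W$-algebras. If $p^n\W\ne\{0\}$, this ring is not Gorenstein, and in particular it is not a local
complete intersection.
\end{thm}

We first discuss earlier work. Bleher and Chinburg \cite{lcicomptes,lcann} answered Question
\ref{q:flach} in characteristic $2$, and Byszewski \cite{JB} found a more elementary treatment of their
example. For finite $k$, Dorobisz \cite{Dor} and Eardley and Manoharmayum \cite{EM} later showed that
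every complete local commutative Noetherian ring $R$ with residue field $k$ is a universal deformation
ring for the group $\mathrm{SL}_d(R)$ when $d$ is large enough. This does not give Theorem
\ref{thm:main}, since that group is infinite for the ring in question already when $\W=\Z_p$. For finite
groups there are real restrictions: by \cite{Dor2}, the ring $\Z_p[[t]]/(t^2)$ does not occur.

The simplest previous proof of Theorem \ref{thm:main} that we know is the second one given by Bleher,
Chinburg and de Smit \cite[\S 3.1, \S 4]{bcd2}. It starts from the existence theorem for universal
deformation rings and reduces to $\W=\Z_p$ by a base change theorem. It then shows that the deformation
ring is a quotient of $\Z_p[[t]]$ by computing $H^1(\Gamma,\mathrm{End}_k(V))$. This step and the
construction of a lift use projective modules, the inflation-restriction sequence and a decomposition of
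$\mathrm{End}_k(V)$. The relations $t^2=p^nt=0$ are found next, and the last assertion is proved by
counting generators of an ideal in a regular local ring.

Of these steps we keep only the derivation of the two relations. The reason the others can be dropped is
that $\Gamma$ is generated by a subgroup $G$ on which all lifts are equivalent, together with a single
element $u$ which commutes with the matrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in G$. Over any coefficient ring, a lift
normalized on $G$ must therefore send $u$ to a matrix
$\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$. Three more relations in $\Gamma$ give
$b^2=0$, $a=1$ and $p^nb=0$, and this is the required universal property.

The ideas we borrow are as follows. The group, the representation and its universal lift are those of
\cite[\S 4]{bcd2}, written here with explicit generators. The use of commutativity to obtain $t^2=0$, and
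then of the exponent to obtain $p^nt=0$, comes from \cite[\S 3]{bcd} and \cite[\S 3.1]{bcd2}. Fixing a lift
on a subgroup and letting this subgroup constrain the remaining generators is Boston's method
\cite{Boston}, and Dorobisz \cite{Dor} also verifies a universal property by means of matrix relations.
The weighted average in Lemma \ref{lem:average} is the classical one from Higman's criterion for
projectivity \cite{Higman}.

The paper is organized as follows.

In \S\ref{s:def} we give the definitions and prove the last assertion of Theorem \ref{thm:main} by
exhibiting a reducible parameter ideal. Two textbook facts about Gorenstein rings are quoted there.

In \S\ref{s:compute} we define $\Gamma$ and $V$ and determine all deformations of $V$. This section uses
only the basic properties of the unramified quadratic extension of $\mathbb{Q}_p$.

\section{Deformation rings and complete intersections}
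\label{s:def}

Let $\cat$ be the category whose objects are the complete local commutative Noetherian $\W$-algebras $A$
with residue field $A/\m_A=k$, and whose morphisms are the local $\W$-algebra homomorphisms. Since $\W$ is
complete and $p\in\m_\W$, each such $A$ is canonically a $\Z_p$-algebra.

Let $\Gamma$ be a finite group acting on $V=k^d$ through $\rho:\Gamma\to\GL_d(k)$. A \emph{lift} of $\rho$
over $A$ is a homomorphism $\tau:\Gamma\to\GL_d(A)$ which reduces to $\rho$ modulo $\m_A$. Two lifts are
\emph{strictly equivalent} if they are conjugate by a matrix congruent to $1$ modulo $\m_A$, and
$\mathrm{Def}_\rho(A)$ is the set of strict equivalence classes $[\tau]$. A ring $R$ in $\cat$ is the
\emph{universal deformation ring} $R_\W(\Gamma,V)$ if there is a lift $\nu$ over $R$ for which
\begin{equation}
\label{eq:universal}
\mathrm{Hom}_{\cat}(R,A)\longrightarrow\mathrm{Def}_\rho(A),\qquad \alpha\mapsto[\alpha\circ\nu],
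\end{equation}
is bijective for every $A$ in $\cat$.

From now on we fix $n\ge 1$ and put
$$R=\W[[t]]/(p^nt,t^2)=\W\oplus(\W/p^n\W)\,t.$$
We need two facts from commutative algebra. A local complete intersection is Gorenstein
\cite[Thm. 21.3]{matsumura}. In a Gorenstein local ring, each ideal generated by a system of parameters is
irreducible, that is, it is not the intersection of two strictly larger ideals \cite[Thm. 18.1]{matsumura}.

\begin{lemma}
\label{lem:notlci}
If $p^n\W\neq\{0\}$, then $R$ is not Gorenstein, and hence is not a local complete intersection.
\end{lemma}

\begin{proof}
By Krull's intersection theorem, $p^n\notin\m_\W^j$ for some $j$. Let $\q$ be the ideal generated by the
$j$-th powers of a system of parameters of $\W$ (so $\q=0$ if $\W$ is Artinian). Then $p^n\notin\q$. Since $t$
is nilpotent and $R/tR=\W$, these powers are also a system of parameters of $R$. In
$$R/\q R=\W/\q\;\oplus\;\bigl(\W/(\q+p^n\W)\bigr)\,t,$$
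the element $p^n$ generates a non-zero ideal contained in the first summand, while $t$ generates the second
summand, which is also non-zero. These two ideals have zero intersection, so $\q R$ is not irreducible.
\end{proof}

For the general question of when a ring $\W\oplus M$ with $M^2=0$ is Gorenstein, see \cite{Reiten,Fossum}.

\section{Computing the deformations}
\label{s:compute}

Let $\OO$ be the ring of integers of the unramified quadratic extension of $\mathbb{Q}_p$. Let $\zeta\in\OO$
be a root of unity of order $p^2-1$, so that $\zeta$ reduces to a generator of $\F_{p^2}^*$, and let $\sigma$ be
the non-trivial $\Z_p$-algebra automorphism of $\OO$, which sends $\zeta$ to $\zeta^p$. Put
$\lambda=\zeta^{1-p}$. Both $\lambda$ and its reduction modulo $p$ have order $p+1\ge 3$. Therefore
\begin{equation}
\label{eq:lambda}
\sum_{i=0}^{p}\lambda^i=0,\qquad \lambda-\lambda^{-1}\in\OO^*,\qquad
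T:=\zeta+\zeta^p=\zeta^p(\lambda+1)\in\Z_p^*.
\end{equation}
The reduction of $\lambda=\zeta/\zeta^p$ does not lie in $\F_p$, so $\{\zeta,\zeta^p\}$ is a $\Z_p$-basis of
$\OO$. Using this basis, we regard $\sigma$ and multiplication by elements of $\OO$ as matrices in
$\Mat_2(\Z_p)$. Then $\tr(\zeta)=T$ and
\begin{equation}
\label{eq:sigma}
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sigma\zeta\sigma=\zeta^p,\qquad
\sigma\lambda\sigma=\lambda^{-1},\qquad \zeta\sigma\zeta^{-1}=\lambda\sigma.
\end{equation}
We keep the same names for the images of these matrices in $\Mat_2(A)$ when $A$ is a $\Z_p$-algebra, and we
identify elements of $A$ with scalar matrices.

\begin{dfn}
\label{dfn:group}
Let $G=\langle\zeta\rangle\rtimes\langle\sigma\rangle\subset\GL_2(\Z_p)$ and $R_0=\Z_p[t]/(p^nt,t^2)$. Define
$\Gamma$ to be the subgroup of $\GL_2(R_0)$ generated by $G$ and
$$u=1+t\sigma.$$
Let $\rho:\Gamma\to\GL_2(\F_p)\subset\GL_2(k)$ be reduction modulo $(p,t)$, and let $V=k^2$ be the
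corresponding representation. Suppose $A$ is in $\cat$ and $b\in A$ satisfies $b^2=p^nb=0$. Then
$b\in\m_A$, and the $\Z_p$-algebra homomorphism $R_0\to A$ sending $t$ to $b$ defines a lift
$\nu_b:\Gamma\to\GL_2(A)$ of $\rho$.
\end{dfn}

The group $K=1+t\,\Mat_2(R_0)$ is isomorphic to the additive group of $\Mat_2(\Z/p^n)$ and is normalized by
$G$. Since $\Gamma\subset KG$, the group $\Gamma$ is finite. Put
$u_i=\zeta^iu\zeta^{-i}=1+t\lambda^i\sigma\in K$. From $t^2=p^nt=0$ and (\ref{eq:lambda}) we get the four relations
\begin{equation}
\label{eq:relations}
\sigma u=u\sigma,\qquad u_1u_0=u_0u_1,\qquad u_0u_1\cdots u_p=1,\qquad u^{p^n}=1.
\end{equation}

\begin{thm}
\label{thm:lifts}
For each $A$ in $\cat$, every lift of $\rho$ over $A$ is strictly equivalent to $\nu_b$ for exactly one
$b\in A$ with $b^2=p^nb=0$.
\end{thm}

\begin{example}
If $p=2$, then $\zeta=\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$ and $G\cong S_3$. If
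moreover $n=1$, then $\{1,u_0,u_1,u_2\}$ is a Klein four group and $\Gamma\cong S_4$. This is the example of
\cite{lcicomptes,lcann,JB}.
\end{example}

Theorem \ref{thm:main} follows at once from Theorem \ref{thm:lifts}. Indeed, take $\nu=\nu_t$ over $R$. The map
$\alpha\mapsto b=\alpha(t)$ is a bijection from $\mathrm{Hom}_{\cat}(R,A)$ to $\{b\in A: b^2=p^nb=0\}$, and
$\alpha\circ\nu=\nu_b$. So Theorem \ref{thm:lifts} says that (\ref{eq:universal}) is bijective, which means that
$R_\W(\Gamma,V)$ exists and equals $R$. Lemma \ref{lem:notlci} gives the remaining assertion.

We prove Theorem \ref{thm:lifts} by treating first $G$ and then $u$.

\begin{lemma}
\label{lem:average}
Every lift $\tau$ of $\rho$ over $A$ is strictly equivalent to a lift which sends each $g\in G$ to the matrix $g$.
\end{lemma}

\begin{proof}
Half of the elements of $G$ commute with $\zeta$, and the other half conjugate it to $\zeta^p$. Hence
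$\sum_{g\in G}g\zeta g^{-1}$ is the scalar $c=(p^2-1)T$, which is a unit by (\ref{eq:lambda}). Let
$$X=c^{-1}\sum_{g\in G}\tau(g)\,\zeta\,g^{-1}\in\Mat_2(A).$$
Since $\tau(g)\equiv g$ modulo $\m_A$, we have $X\equiv 1$ modulo $\m_A$. For $h\in G$, replacing $g$ by $hg$ in
the sum shows that $X=\tau(h)Xh^{-1}$. Thus $X^{-1}\tau(h)X=h$.
\end{proof}

\begin{lemma}
\label{lem:u}
Suppose $\tau$ is a lift of $\rho$ over $A$ with $\tau(g)=g$ for all $g\in G$. Then $\tau(u)=1+b\sigma$ for some
$b\in A$ with $b^2=p^nb=0$.
\end{lemma}

\begin{proof}
We apply $\tau$ to the relations (\ref{eq:relations}) in order. By the first, $\tau(u)$ commutes with
$\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so $\tau(u)=a+b\sigma$ with $a,b\in A$. Here
$a\equiv 1$ modulo $\m_A$ because $\rho(u)=1$. Conjugating by $\zeta^i$ gives $\tau(u_i)=a+b\lambda^i\sigma$.

By the second relation and (\ref{eq:sigma}),
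$$0=(a+b\lambda\sigma)(a+b\sigma)-(a+b\sigma)(a+b\lambda\sigma)=b^2(\lambda-\lambda^{-1}).$$
The matrix $\lambda-\lambda^{-1}$ is invertible by (\ref{eq:lambda}), so $b^2=0$.

The third relation now reads
$$1=\prod_{i=0}^p(a+b\lambda^i\sigma)=a^{p+1}+a^pb\sum_{i=0}^p\lambda^i\sigma=a^{p+1}.$$
Thus $(a-1)(1+a+\cdots+a^p)=0$. The second factor is congruent to $p+1$ modulo $\m_A$, so it is a unit, and $a=1$.

Finally, the fourth relation gives $1=(1+b\sigma)^{p^n}=1+p^nb\sigma$, so $p^nb=0$.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{thm:lifts}.}
By Lemmas \ref{lem:average} and \ref{lem:u}, every lift is strictly equivalent to one which agrees with some
$\nu_b$ on $G$ and on $u$, and hence on all of $\Gamma$. To see that $b$ is unique, note that
$$\tr\,\nu_b(u\sigma\zeta)=\tr(\sigma\zeta+b\zeta)=\tr(\sigma\zeta)+bT.$$
Traces are invariant under conjugation and $T$ is a unit, so the class $[\nu_b]$ determines $b$. This proves
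Theorem \ref{thm:lifts}, and with it Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{lcicomptes} F.~M.~Bleher and T.~Chinburg, Universal deformation rings need not be complete
intersections. C. R. Math. Acad. Sci. Paris 342 (2006), 229--232.

\bibitem{lcann} F.~M.~Bleher and T.~Chinburg, Universal deformation rings need not be complete
intersections. Math. Ann. 337 (2007), 739--767.

\bibitem{bcd} F.~M.~Bleher, T.~Chinburg and B.~de Smit, Deformation rings which are not local complete
intersections. Preprint, 2010. {\tt arXiv:1003.3143}

\bibitem{bcd2} F.~M.~Bleher, T.~Chinburg and B.~de Smit, Inverse problems for deformation rings.
Trans. Amer. Math. Soc. 365 (2013), 6149--6165. Section numbers refer to {\tt arXiv:1012.1290}.

\bibitem{Boston} N.~Boston, Explicit deformation of Galois representations. Invent. Math. 103 (1991), 181--196.

\bibitem{JB} J.~Byszewski, A universal deformation ring which is not a complete intersection ring.
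C. R. Math. Acad. Sci. Paris 343 (2006), 565--568.

\bibitem{flach} T.~Chinburg, Can deformation rings of group representations not be local complete
intersections? In: Problems from the Workshop on Automorphisms of Curves (G.~Cornelissen and F.~Oort, eds).
Rend. Sem. Mat. Univ. Padova 113 (2005), 129--177.

\bibitem{Dor} K.~Dorobisz, The inverse problem for universal deformation rings and the special linear group.
{\tt arXiv:1308.1346}

\bibitem{Dor2} K.~Dorobisz, A necessary condition for characteristic zero universal deformation rings of
finite group representations. {\tt arXiv:1407.3922}

\bibitem{EM} T.~Eardley and J.~Manoharmayum, The inverse deformation problem. {\tt arXiv:1307.8356}

\bibitem{Fossum} R.~Fossum, Commutative extensions by canonical modules are Gorenstein rings.
Proc. Amer. Math. Soc. 40 (1973), 395--400.

\bibitem{Higman} D.~G.~Higman, Modules with a group of operators. Duke Math. J. 21 (1954), 369--376.

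\bibitem{matsumura} H.~Matsumura, Commutative Ring Theory. Cambridge Studies in Advanced Mathematics,
Vol. 8, Cambridge University Press, Cambridge, 1989.

\bibitem{maz1} B.~Mazur, Deforming Galois representations. In: Galois groups over $\mathbb{Q}$
(Berkeley, CA, 1987), Springer-Verlag, 1989, pp. 385--437.

\bibitem{Reiten} I.~Reiten, The converse to a theorem of Sharp on Gorenstein modules.
Proc. Amer. Math. Soc. 32 (1972), 417--420.

\end{thebibliography}

\end{document}
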